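\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Pe}{P_{\rm error}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title{A Short Proof that Gaussian Noise is the\\
Worst-Case Additive Noise in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among all additive noises of a given variance, Gaussian noise gives a
point-to-point channel the smallest capacity. Shomorony and Avestimehr proved
the same for the capacity region of every additive noise wireless network,
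whatever its topology and traffic demands. This paper gives a short proof of
their theorem. The main step uses Lusin's theorem to make the operations of a
Gaussian coding scheme continuous, so that the scheme succeeds on an open set of
noise realizations. This replaces the analysis of finite reading precision on
which the original proof rests. The rest of the argument needs only a Hadamard
matrix, the central limit theorem for i.i.d.\ sums, and an outer code decoded by
Hamming distance. The resulting schemes are deterministic and do not depend on
the noise distribution. The proof also allows the noises at different nodes to
be dependent, with any covariance matrix.
\end{abstract}

\section{Introduction}

A system designed for Gaussian noise will usually face noise that is not exactly
Gaussian. For a single link, information theory says that no rate need be lost.
If the input power is $P$ and the additive noise has variance $\sigma^2$, the
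capacity is at least $\frac12\log(1+P/\sigma^2)$, which is its value for
Gaussian noise \cite{CT}. Lapidoth \cite{Lapidoth} showed that this rate is
attained by Gaussian codebooks with nearest-neighbor decoding, so the code need
not know the noise distribution. Worst-case noises have also been studied for
vector channels \cite{DC} and for binary inputs \cite{SV}.

The usual proof for a single link starts from a formula for the capacity, and
most networks have no known formula. Shomorony and Avestimehr \cite{SA} avoided
this obstacle by converting any scheme for a Gaussian network into a scheme for
the same network with other noises of the same variances. Their nodes apply a
discrete Fourier transform, which makes the noise nearly Gaussian in
distribution. They run many interleaved copies of the Gaussian scheme, and an
outer code removes the remaining errors. The method was carried over to
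distributed compression in \cite{SAAW} and to joint source-channel coding,
including correlated noises, in \cite{ASAW}.

The main difficulty is that convergence in distribution does not control the
probability of an arbitrary error event. In \cite{SA} it is handled by two
arguments. The first shows that the received signals may be quantized, using
random dithers, almost everywhere convergence of densities, Scheff\'e's theorem
and derandomization. The second shows that the error sets of a quantized scheme
have null boundaries, by cutting them into convex cells and applying Lebesgue's
density theorem. The treatment of worst-case noise in \cite{ASAW} also goes
through quantized schemes.

In this paper we show that both arguments can be dropped. By Lusin's theorem,
each function in a coding scheme \emph{equals} a continuous function outside an
event of small probability. After substituting these continuous functions, and
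clipping to respect the power constraint, the network produces exactly the same
signals with high probability. Correct decoding is now guaranteed on an open set
of noise realizations, and an open set cannot lose probability along a sequence
converging in distribution to the Gaussian. No density or boundary has to be
examined.

The other two steps also become shorter. We mix with a Hadamard matrix, whose
rows produce only two noise distributions, so the ordinary central limit theorem
replaces Lindeberg's. We decode the outer code by Hamming distance, so
Chebyshev's inequality replaces Fano's inequality and the channel coding
theorem. This decoder treats all traffic demands at once and makes no reference
to the noise distribution.

The overall plan of mixing, parallel copies and an outer code is that of
\cite{SA}, as is the use of the portmanteau theorem. It is noted in \cite{ASAW}
that other unitary transforms can replace the Fourier transform, and the
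Gaussianizing effect of Hadamard matrices is well known (see, e.g.,
\cite{MYYZ}). Lusin's theorem is an established way to pass to continuous
policies in stochastic control \cite{SYL,KY,HY}. In source coding, Chen and
Wagner \cite{CW} regularized encoders in order to prove a semicontinuity
theorem, and \cite{SAAW} follows their construction, which approximates encoder
cells by rectangles. Our outer code is ordinary concatenation \cite{Forney} with
a Gilbert--Varshamov count; coding across copies of a network code also appears
in \cite{KEM}. The contribution here is the short proof obtained by combining
these tools.

Section~\ref{setup} describes the model, and Section~\ref{main} states the
theorem and reduces it to two auxiliary results. These are proved in
Section~\ref{proofs}. Section~\ref{ext} records two extensions, and
Section~\ref{concl} concludes.

\section{Problem Setup and Definitions}\label{setup}

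We write $[M]=\{1,\dots,M\}$. All functions in a coding scheme are Borel
measurable.

\begin{definition}
An \emph{additive noise wireless network} has a finite node set $V$ and real
gains $h_{u,v}$, with $h_{u,v}=0$ when there is no link from $u$ to $v$. If each
node $u$ sends $X_u[t]\in\R$ at time $t=1,2,\dots$, then node $v$ receives
\begin{equation}\label{channel}
Y_v[t]=\sum_{u\in V}h_{u,v}X_u[t]+N_v[t].
\end{equation}
The vectors $(N_v[t])_{v\in V}$ are i.i.d.\ over time with law $\nu$, and are
independent of the messages. For a fixed covariance matrix $\Sigma$, let
$\Pc(\Sigma)$ be the set of laws on $\R^V$ with mean zero and covariance
$\Sigma$, and let $\gamma=\mathcal N(0,\Sigma)$.
\end{definition}

\begin{definition}
A \emph{traffic demand} is a finite set $J$ of messages. Message $j$ originates
at a node $s_j$ and is wanted by a set of nodes $D_j\subseteq V$.
\end{definition}

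\begin{example}
An $L$-unicast network has $J=[L]$ and $D_j=\{d_j\}$. The general traffic
demands of \cite{SA} are obtained by letting $J$ be any set of pairs $(s,D)$
with $s\in V$ and $D\subseteq V$.
\end{example}

\begin{definition}\label{code}
A \emph{coding scheme} with block length $n$ and nonnegative rate tuple
$\bR=(R_j)_{j\in J}$ has message sets $[M_j]$, where
$M_j=\lceil 2^{nR_j}\rceil$. For $w\in\M=\prod_j[M_j]$, let $w^v$ list the
messages that originate at $v$. The scheme consists of:
\begin{enumerate}
\item Encoding/relaying functions $r_{v,t}$, for $v\in V$ and $t\in[n]$, which
give $X_v[t]=r_{v,t}(Y_v[1],\dots,Y_v[t-1];w^v)$ and satisfy
\begin{equation}\label{power}
\sum_{t=1}^n r_{v,t}(y_1,\dots,y_{t-1};w^v)^2\le nP
\qquad\text{for all } y\in\R^n \text{ and all } w^v .
\end{equation}
\item Decoding functions $g_{j,u}:\R^n\to[M_j]$, for $j\in J$ and $u\in D_j$,
applied to the signals received at $u$.
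\end{enumerate}
\end{definition}

In the unicast model of \cite{SA}, the sources' transmit signals may not depend
on their received signals. Every construction below preserves this restriction
at any node where it is imposed.

\begin{definition}
The \emph{error probability} $\Pe(\C,\nu)$ of a scheme $\C$ is the probability
that some decoder is wrong, when the message tuple is uniform on $\M$ and the
noise has law $\nu$. A tuple $\bR$ is \emph{achievable under $\nu$} if there are
schemes $\C_n$ with block length $n$ and rate tuple $\bR$ such that
$\Pe(\C_n,\nu)\to0$. The \emph{capacity region} $C(\nu)$ is the closure of the
set of such tuples.
\end{definition}

The next notion takes the place of finite reading precision. For a scheme of
block length $k$, all signals are determined by the message tuple and the
\emph{noise array} $z=(N_v[t])\in\R^{V\times k}$. Let $G$ be a random array
whose $k$ columns are independent with law $\gamma$.

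\begin{definition}\label{stable}
A scheme of block length $k$ is \emph{$\delta$-stable} if there are open sets
$O_w\subseteq\R^{V\times k}$, for $w\in\M$, such that:
\begin{enumerate}
\item every decoder is correct when the message tuple is $w$ and the noise array
lies in $O_w$;
\item the numbers $p(w)=\Pr[G\notin O_w]$ have average less than $\delta$ over
$w\in\M$.
\end{enumerate}
\end{definition}

\section{Main Result}\label{main}

\begin{theorem}[Worst-Case Noise in Wireless Networks]\label{thm:main}
Fix a network and a traffic demand. Let $\bR$ be achievable under $\gamma$, let
$\eta>0$, and put $R'_j=\max\{R_j-\eta,0\}$. Then there is a single sequence of
coding schemes $\C'_n$, with block length $n$ and rate tuple $\bR'$, such that
\[
\Pe(\C'_n,\nu)\to0\qquad\text{for every }\nu\in\Pc(\Sigma).
\]
In particular, $C(\gamma)\subseteq C(\nu)$ for every $\nu\in\Pc(\Sigma)$.
\end{theorem}

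Taking $\Sigma$ diagonal and $\nu$ a product law gives Theorems 1 and 4 of
\cite{SA}, including the assertion that one sequence of schemes serves all noise
distributions. We derive Theorem~\ref{thm:main} from the following two results.

\begin{theorem}\label{thm:stable}
If $\Pe(\C,\gamma)<\delta$, then there is a $\delta$-stable scheme with the same
block length and rate tuple as $\C$.
\end{theorem}

\begin{theorem}\label{thm:transfer}
Let $0<\delta<1/4$, and suppose there is a $\delta$-stable scheme with block
length $k$ and rate tuple $\bR$. Let $\bR'$ satisfy, for each $j$,
\begin{equation}\label{rates}
R'_j=0\qquad\text{or}\qquad 0<R'_j<(1-4\delta)R_j-1/k .
\end{equation}
Then there are schemes $\C'_n$, with block length $n$ and rate tuple $\bR'$,
such that $\Pe(\C'_n,\nu)\to0$ for every $\nu\in\Pc(\Sigma)$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, choose $\delta\in(0,1/4)$ with
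$4\delta R_j<\eta/2$ for all $j$. Then choose a scheme of rate tuple $\bR$ and
block length $k>2/\eta$ whose error probability under $\gamma$ is less than
$\delta$. Theorem~\ref{thm:stable} makes it $\delta$-stable, and
Theorem~\ref{thm:transfer} applies because \eqref{rates} holds. Letting
$\eta\to0$ and taking closures gives $C(\gamma)\subseteq C(\nu)$.

\section{Proof of Main Result}\label{proofs}

Section~\ref{lusin} proves Theorem~\ref{thm:stable}. The proof of
Theorem~\ref{thm:transfer} has two parts. Section~\ref{mix} runs copies of a
stable scheme in parallel so that each sees nearly Gaussian noise, and
Section~\ref{outer} corrects the copies that fail. Besides the weak law of large
numbers and Chebyshev's inequality, we use three textbook facts.
\begin{itemize}
\item \emph{Lusin's theorem} \cite[Theorems 2.18 and 2.24]{Rudin}. If $Y$ is a
random vector in $\R^d$, $f:\R^d\to\R$ is Borel and $\epsilon>0$, then there is
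a continuous $f':\R^d\to\R$ with $\Pr[f'(Y)\ne f(Y)]<\epsilon$.
\item \emph{The central limit theorem} \cite[Section 29]{Bill}. If
$U_1,U_2,\dots$ are i.i.d.\ random vectors with mean zero and finite covariance,
then $b^{-1/2}(U_1+\dots+U_b)$ converges in distribution to the centered
Gaussian with that covariance.
\item \emph{The portmanteau theorem} \cite[Section 29]{Bill}. If $S_b$ converges
in distribution to $S$ and $O$ is open, then
$\limsup_b\Pr[S_b\notin O]\le\Pr[S\notin O]$.
\end{itemize}

\subsection{Making the scheme continuous}\label{lusin}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $k$ be the block length. Run $\C$ with a uniform message tuple $W$ and an
independent noise array $G$, and call the resulting signals $X_v[t]$ and
$Y_v[t]$.

The scheme consists of finitely many real-valued functions: the maps
$r_{v,t}(\,\cdot\,;w^v)$, one for each $v$, $t$ and $w^v$, and the decoders
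$g_{j,u}$. Apply Lusin's theorem to each of them, with the random vector
$(Y_v[1],\dots,Y_v[t-1])$ or $(Y_u[1],\dots,Y_u[k])$, respectively. This gives
continuous real-valued functions $r'_{v,t}(\,\cdot\,;w^v)$ and $g'_{j,u}$.
Constant functions are left unchanged. Let $E$ be the event that $\C$ decodes
correctly and that every new function agrees with the old one at its random
vector. By the union bound, $\Pr[E^c]<\delta$ if $\epsilon$ is small enough.

Define a scheme $\tilde\C$ as follows. At time $t$, node $v$ evaluates
$r'_{v,t}$ on its past received signals and its messages. It transmits the point
$\tilde X_v[t]$ of the interval $[-\alpha,\alpha]$ nearest to that value, where
\[
\alpha=\Big(kP-\sum_{s<t}\tilde X_v[s]^2\Big)^{1/2}.
\]
Thus \eqref{power} always holds, and $\tilde X_v[t]$ is a continuous function of
the past received signals. Each decoder outputs the element of $[M_j]$ nearest
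to the value of $g'_{j,u}$, taking the smaller one in a tie.

Let $y_u(w,z)\in\R^k$ be the sequence received at $u$ under $\tilde\C$ when the
messages are $w$ and the noise array is $z$. By \eqref{channel} and induction on
$t$, it is continuous in $z$. Hence
\[
O_w=\big\{z:\ |g'_{j,u}(y_u(w,z))-w_j|<\tfrac12
\text{ for all } j\in J \text{ and } u\in D_j\big\}
\]
is open, and every decoder of $\tilde\C$ is correct on it.

Now run $\tilde\C$ with the same $W$ and $G$, and suppose that $E$ occurs. We
claim that the two schemes produce the same signals. If they do so before time
$t$, then $r'_{v,t}$ returns $X_v[t]$. This value lies in $[-\alpha,\alpha]$
because $\C$ satisfies \eqref{power}. So $\tilde X_v[t]=X_v[t]$ for all $v$, and
the received signals at time $t$ agree as well, which proves the claim. It
follows that $g'_{j,u}(y_u(W,G))=W_j$ for all $j$ and $u\in D_j$, so $G\in O_W$.
The average of $p(w)$ is therefore $\Pr[G\notin O_W]\le\Pr[E^c]<\delta$.
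\end{proof}

\subsection{Mixing the noise with a Hadamard matrix}\label{mix}

For the rest of the proof, fix the $\delta$-stable scheme of
Theorem~\ref{thm:transfer}, together with its $M_j$, $O_w$ and $p(w)$. For $b$ a
power of two, define
\[
H_1=(1),\qquad
H_{2b}=\begin{pmatrix}H_b&H_b\\H_b&-H_b\end{pmatrix},\qquad
Q=H_b/\sqrt b .
\]
The matrix $Q$ is symmetric and orthogonal, so $Q^2=I$. The first row of $H_b$
consists of ones. Every other row is orthogonal to the first, and so has $b/2$
entries of each sign.

A \emph{frame} consists of $k$ rounds of $b$ time slots each. In one frame the
nodes run $b$ copies of the stable scheme, each with its own messages. At the
start of round $t$, node $v$ collects the $t$th transmit signals of its $b$
copies in a vector $x_v[t]\in\R^b$. It sends the entries of $Qx_v[t]$ in the $b$
slots of the round. It then multiplies the vector of its $b$ received signals by
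$Q$ and obtains
\begin{equation}\label{effective}
\sum_{u\in V}h_{u,v}\,x_u[t]+Q\,n_v[t],
\end{equation}
where $n_v[t]\in\R^b$ is its noise in that round. The $i$th entry of
\eqref{effective} is passed to copy $i$ as its $t$th received signal.

This is causal, since $x_v[t]$ depends only on the messages and on earlier
rounds. Since $Q$ preserves norms, each node uses energy at most $bkP$ per
frame. Comparing \eqref{effective} with \eqref{channel}, we see that copy $i$
behaves exactly as the stable scheme does with the noise array
\[
Z_i=\sum_{s=1}^b Q_{i,s}\,\bN_s ,
\]
where $\bN_s\in\R^{V\times k}$ collects the noise in the $s$th slot of each of
the $k$ rounds.

\begin{lemma}\label{lem:mix}
Let $\nu\in\Pc(\Sigma)$. For all sufficiently large $b$,
\[
\Pr[Z_i\notin O_w]\le p(w)+\delta/2
\qquad\text{for all } i\in[b] \text{ and } w\in\M .
\]
\end{lemma}

\begin{proof}
The arrays $\bN_s$ are i.i.d., with the same mean and covariance as $G$. Hence
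$Z_i$ is distributed as
\[
\frac1{\sqrt b}\sum_{s=1}^{b}\bN_s\quad\text{if } i=1,
\qquad\qquad
\frac1{\sqrt{b/2}}\sum_{s=1}^{b/2}\frac{\bN_{2s-1}-\bN_{2s}}{\sqrt2}
\quad\text{if } i>1 .
\]
By the central limit theorem, both sums converge in distribution to $G$. Apply
the portmanteau theorem to these two sequences and the finitely many open sets
$O_w$.
\end{proof}

\subsection{The outer code}\label{outer}

Given a large block length $n$, let $b$ be the largest power of two not
exceeding $\sqrt n$. Use $m=\lfloor n/(kb)\rfloor$ frames, and let all nodes be
silent in the remaining slots. This provides $B=mb$ copies of the stable scheme
and satisfies \eqref{power}. As $n\to\infty$, we have $b\to\infty$,
$m\to\infty$ and $B/n\to1/k$.

Let $K_j=\lceil2^{nR'_j}\rceil$. The source of message $j$ uses a codebook
$c_j:[K_j]\to[M_j]^B$. To send $a_j\in[K_j]$, it gives the $\ell$th symbol of
$c_j(a_j)$ to copy $\ell$. So if the new message tuple is $a=(a_j)_{j\in J}$,
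copy $\ell$ carries
\[
w_\ell(a)=\big(c_j(a_j)_\ell\big)_{j\in J}\in\M .
\]
Each node in $D_j$ collects the $B$ estimates produced by its copies and outputs
the index of a codeword of $c_j$ nearest to them in Hamming distance. It remains
to choose the codebooks. Call $a$ \emph{good} if:
\begin{itemize}
\item[(a)] for every $j$ and every $a'_j\ne a_j$, the words $c_j(a_j)$ and
$c_j(a'_j)$ differ in more than $4\delta B$ places;
\item[(b)] $\frac1B\sum_{\ell=1}^B p(w_\ell(a))\le\delta$.
\end{itemize}
Neither condition involves $\nu$.

\begin{lemma}\label{lem:outer}
The codebooks can be chosen so that the fraction $\beta_n$ of tuples $a$ that
are not good tends to $0$.
\end{lemma}

\begin{proof}
Draw all codeword symbols independently and uniformly, and fix $a$. Two words
that differ in at most $4\delta B$ places agree on some set of at least
$(1-4\delta)B$ places, and there are at most $2^B$ such sets. So (a) fails for a
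given $j$ with probability at most
\[
(K_j-1)\,2^B\,M_j^{-(1-4\delta)B}.
\]
This is $0$ if $R'_j=0$. Otherwise it is at most
$2^{\,nR'_j+B-(1-4\delta)kBR_j}$, which tends to $0$ by \eqref{rates} and
$B/n\to1/k$.

The tuples $w_1(a),\dots,w_B(a)$ are i.i.d.\ and uniform on $\M$, and $p$ has
average less than $\delta$. By the weak law of large numbers, the probability
that (b) fails also tends to $0$. These probabilities do not depend on $a$, so
the expected value of $\beta_n$ tends to $0$. For each $n$, fix codebooks for
which $\beta_n$ is at most its expected value.
\end{proof}

The deterministic schemes $\C'_n$ are now fully specified. (For the finitely
many $n$ with $m=0$, take any scheme.)

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\nu\in\Pc(\Sigma)$, and take $n$ large enough for Lemma~\ref{lem:mix} to
apply. Suppose that a good tuple $a$ is sent. Let $F$ be the fraction of copies
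$\ell\in[B]$ whose noise array lies outside $O_{w_\ell(a)}$. By
Lemma~\ref{lem:mix} and (b), $E[F]\le3\delta/2$.

Copies within a frame may have dependent noise arrays, but different frames use
independent noise. Thus $F$ is an average of $m$ independent random variables
with values in $[0,1]$, one for each frame. Its variance is at most $1/m$, and
Chebyshev's inequality gives
\[
\Pr[F>2\delta]\le\frac{4}{m\delta^2}.
\]

If $F\le2\delta$, then the word of estimates at each destination of message $j$
differs from $c_j(a_j)$ in at most $2\delta B$ places. By (a) and the triangle
inequality, it differs from every other codeword in more than $2\delta B$
places. So every decoder is correct. Averaging over $a$, we obtain
\[
\Pe(\C'_n,\nu)\le\beta_n+\frac4{m\delta^2}\longrightarrow0 .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The law $\nu$ entered only through how large $n$ must be for
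Lemma~\ref{lem:mix} to apply. This is why one sequence of schemes works for all
of $\Pc(\Sigma)$.
\end{remark}

\section{Extensions}\label{ext}

Although the proof does not use quantization, it also yields Theorem 3 of
\cite{SA}, which says that finite reading precision costs no rate. Take the
scheme $\tilde\C$ of Section~\ref{lusin}, and let every node replace each
received value $y$ by $2^{-\rho}\lfloor2^\rho y\rfloor$ before using it. The
power constraint still holds. For fixed $w$ and $z$, continuity and induction on
$t$ show that all signals converge to those of $\tilde\C$ as $\rho\to\infty$.
Hence, if $z\in O_w$, decoding is correct for all large $\rho$. By dominated
convergence, the error probability under $\gamma$ is less than $\delta$ for all
large $\rho$.

The proof also covers nodes with several antennas and a total power constraint.
In Section~\ref{lusin}, apply Lusin's theorem to the signal of each antenna, and
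replace the interval $[-\alpha,\alpha]$ by the Euclidean ball whose squared
radius is the node's remaining energy. The nearest point of this ball is
continuous in both the point and the radius. In Section~\ref{mix}, apply $Q$ at
each antenna and index the rows of the noise array by receive antennas. Nothing
else changes.

\section{Concluding Remarks}\label{concl}

We have proved the worst-case noise theorem of Shomorony and Avestimehr for
arbitrary topologies and traffic demands, with deterministic schemes that do not
depend on the noise distribution. The proof separates the roles of the
hypotheses. Linearity of the network and the quadratic power constraint allow
the nodes to mix their signals. The mean and covariance of the noise determine
the limit of the mixed noise, and this is the only place where it matters that
$\gamma$ is Gaussian. In particular, Theorem~\ref{thm:stable} never uses a
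density, which is why correlated noises, singular covariance matrices and
noiseless receivers need no separate treatment.

Some modification of the given Gaussian scheme is unavoidable in this approach.
On a point-to-point channel with noise $\pm\sigma$, the mixed received sequences
lie in a countable set. A decoder can be made useless on that set without
changing its error probability under Gaussian noise. Lusin's theorem removes all
such defects in one step.

\begin{thebibliography}{99}

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed.
Wiley, 2006.

\bibitem{Lapidoth}
A.~Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, 1996.

\bibitem{DC}
S.~N. Diggavi and T.~M. Cover, ``The worst additive noise under a covariance
constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~7, 2001.

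\bibitem{SV}
S.~Shamai and S.~Verd\'u, ``Worst-case power-constrained noise for binary-input
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~5, 1992.

\bibitem{SA}
I.~Shomorony and A.~S. Avestimehr, ``Worst-case additive noise in wireless
networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.
arXiv:1202.2687.

\bibitem{SAAW}
I.~Shomorony, A.~S. Avestimehr, H.~Asnani, and T.~Weissman, ``Worst-case source
for distributed compression with quadratic distortion,'' arXiv:1208.1784, 2012.

\bibitem{ASAW}
H.~Asnani, I.~Shomorony, A.~S. Avestimehr, and T.~Weissman, ``Network
compression: Worst-case analysis,'' arXiv:1304.1828, 2013.

\bibitem{MYYZ}
Z.-M. Ma, L.-Q. Yao, S.~Yuan, and H.-Z. Zhang, ``Entropic conditional central
limit theorem and Hadamard compression,'' arXiv:2401.11383, 2024.

\bibitem{SYL}
N.~Saldi, S.~Y\"uksel, and T.~Linder, ``Finite model approximations and
asymptotic optimality of quantized policies in decentralized stochastic
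control,'' arXiv:1511.04657, 2015.

\bibitem{KY}
A.~D. Kara and S.~Y\"uksel, ``Robustness to incorrect priors in partially
observed stochastic control,'' arXiv:1803.05103, 2018.

\bibitem{HY}
I.~Hogeboom-Burr and S.~Y\"uksel, ``Sequential stochastic control (single or
multi-agent) problems nearly admit change of measures with independent
measurements,'' arXiv:2111.15120, 2021.

\bibitem{CW}
J.~Chen and A.~B. Wagner, ``A semicontinuity theorem and its application to
network source coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008,
pp.~429--433.

\bibitem{Forney}
G.~D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{KEM}
R.~Koetter, M.~Effros, and M.~M\'edard, ``A theory of network
equivalence---Part I: Point-to-point channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, no.~2, 2011.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.

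\bibitem{Bill}
P.~Billingsley, \emph{Probability and Measure}, 3rd ed. Wiley, 1995.

\end{thebibliography}

\end{document}
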